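\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{definition}
\newtheorem{Rmk}{Remark}[section]
\theoremstyle{plain}
\newtheorem{Prop}[Rmk]{Proposition}
\newtheorem{Thm}[Rmk]{Theorem}
\newtheorem{Lemma}[Rmk]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{Local limit theorems for the critical\\ two-dimensional directed polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the critical window, the partition functions of the two-dimensional directed polymer converge in law to the critical 2d Stochastic Heat Flow. We prove the local form of this theorem, jointly for finitely many times and test functions and a fixed nonnegative initial condition. For Gaussian disorder, the joint densities converge in the Schwartz space. For any disorder with an absolutely continuous component, convergence holds in total variation. For arbitrary disorder, Bernoulli included, it holds in total variation on a grid of mesh $N^{-\alpha}$, for every $\alpha<1$. The usual Malliavin norms diverge in this model, so we use a Malliavin calculus slowed down by a factor $\log N$, together with Ehrhard's inequality. General disorder is reached by linearising the partition functions on sparse random sets of sites.
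\end{abstract}

\section{Introduction}

We consider the averaged partition functions
\begin{equation}\label{eq:u}
u_N(t,\varphi)=\frac1N\sum_{y,z\in\Z^2}\psi_N(y)\,Z_{0,n_t}(y,z)\,\varphi_N(z)
\end{equation}
of the directed polymer in dimension two. The setting is as follows:
\begin{itemize}
\item $Z_{0,n}(y,z)$ is the point-to-point partition function, and $n_t$ is an even integer close to $Nt$;
\item the disorder is i.i.d., and its strength lies in the critical window (hypothesis $\mathbf{(H_1)}$ in Subsection \ref{sub:model});
\item $\psi_N$ and $\varphi_N$ are discretisations, on the scale $\sqrt N$, of an initial condition $\psi\ge0$ and of a test function $\varphi$ of arbitrary sign (hypothesis $\mathbf{(H_2)}$ in Subsection \ref{sub:limit}).
\end{itemize}

The field \eqref{eq:u} solves a discretised stochastic heat equation in its critical dimension. The critical window goes back to Bertini and Cancrini \cite{BC98}. The underlying phase transition was found in \cite{CSZ17}, and limits of all moments were obtained in \cite{GQT21}. Caravenna, Sun and Zygouras \cite{CSZ23} proved that \eqref{eq:u} converges in law to a universal limit, the critical 2d Stochastic Heat Flow. Other approximations have since been shown to have the same limit \cite{Tsai24,DHP26}. The flow is a singular random measure \cite{CSZ25} and a black noise \cite{GT25}, and it has a conditional Gaussian multiplicative chaos structure \cite{CT25}. Liu and Xie \cite{LX26} bounded its negative moments by Gaussian convexity, and their bounds enter the construction of the critical KPZ process in \cite{KPZ26}.

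These convergence theorems concern the weak topology. They give no information on the probability that $u_N(t,\varphi)$ falls in an interval which shrinks with $N$, or in a general Borel set. For sums of independent variables, such questions are answered by local limit theorems, for instance Prokhorov's theorem on convergence in total variation \cite{Pro52}. For polynomials of bounded degree, there are counterparts due to Nourdin and Poly \cite{NP13} in the Gaussian case, and to Bally and Caramellino \cite{BaC19} under a Doeblin condition. For the one-dimensional stochastic heat equation, densities are classically studied by Malliavin calculus \cite{BP98,MN08}. To our knowledge, the problem of a local limit theorem for the critical polymer has remained open.

We solve this problem for the finite-dimensional distributions of \eqref{eq:u}. Let $X_N$ be a vector of finitely many variables \eqref{eq:u}, taken at one or several times, and let $X$ be its limit in law. We only assume that test functions used at the same time are linearly independent, which is necessary for $X$ to have a density. For Gaussian disorder, we show that the density of $X_N$ converges to a density of $X$ in the Schwartz space (Theorem \ref{thm:gauss}). For every disorder law, discrete or not, and every $\alpha\in(0,1)$, we show that
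\[
\sum_{Q}\big|\P(X_N\in Q)-\P(X\in Q)\big|\longrightarrow0,
\]
where $Q$ runs over the cubes of a grid of mesh $N^{-\alpha}$. If the disorder law has a nonzero absolutely continuous component (hypothesis $\mathbf{(H_3)}$), we show that $X_N\to X$ in total variation. These last two statements form Theorem \ref{thm:general}.

The main obstacle is that $X_N$, as a polynomial in the disorder, has typical degree of order $\log N$. The results for bounded degree therefore do not apply, and the Malliavin derivative of $X_N$ has a diverging norm. Nor can one differentiate the limit with respect to a driving white noise, since the limit is a black noise. We use the fact that integration by parts is unchanged when the Ornstein--Uhlenbeck generator is multiplied by a constant. With the constant $1/\log N$, all Sobolev norms stay bounded and the Malliavin matrix stays non-degenerate. This is the scale on which the model is sensitive to noise \cite{CD25}.

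Section \ref{sec:background} presents the model, the two results that we take from \cite{CSZ23}, and the plan of the proof. Section \ref{sec:tools} collects the Gaussian tools. Lower bounds on the Malliavin matrix are proved in Section \ref{sec:nondeg}. They yield the theorem for Gaussian disorder in Section \ref{sec:gauss}. Section \ref{sec:general} treats general disorder. A second moment estimate is left to Appendix \ref{app}.

Positive constants $c,C$ may change from line to line. They never depend on $N$, which is always taken large enough. We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, $\|\cdot\|_p$ for the norm of $L^p(\P)$, and $\dtv$ for the total variation distance between laws.

\section{Background and strategies}\label{sec:background}

\subsection{Partition functions in the critical window}\label{sub:model}

Let $(S_n)$ be the simple random walk on $\Z^2$, with expectation $\mathrm E$ and $n$-step transition probabilities $q_n$. Recall that
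\[
R_N:=\sum_{n=1}^N\sum_{x\in\Z^2}q_n(x)^2=\frac1\pi\log N+O(1).
\]
A \emph{site} is a pair $s=(n,x)\in\mathbb N\times\Z^2$. The disorder $(\omega_s)$ consists of independent copies of a variable $\omega$, and we put $\lambda(\beta)=\log\E[e^{\beta\omega}]$.

\begin{quote}
$\mathbf{(H_1)}$ We have $\E[\omega]=0$, $\E[\omega^2]=1$ and $\E[e^{\beta_0|\omega|}]<\infty$ for some $\beta_0>0$. For some $\vartheta\in\R$, the sequence $\beta=\beta_N>0$ satisfies
\[
\sigma^2:=e^{\lambda(2\beta)-2\lambda(\beta)}-1=\frac1{R_N}\Big(1+\frac{\vartheta+o(1)}{\log N}\Big).
\]
\end{quote}

In particular, $\sigma\sim\beta\sim\sqrt{\pi/\log N}$. We write
\[
w_s=e^{\beta\omega_s-\lambda(\beta)}=1+\sigma\eta_s .
\]
The $\eta_s$ are centred with unit variance, and each of their moments is bounded for large $N$. The point-to-point partition function is
\[
Z_{m,n}(y,z)=\mathrm E\Big[\prod_{m<l<n}w_{(l,S_l)}\,\one_{\{S_n=z\}}\,\Big|\,S_m=y\Big].
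\]
Set $n_t=2\lfloor Nt/2\rfloor$. Let $f$ be a function on $\R^2$. If $z\in\Z^2$ is even, that is, if $z_1+z_2$ is even, we let $f_N(z)$ be the average of $f$ over the points $x$ for which $z$ is the even point nearest to $\sqrt Nx$. At odd points we set $f_N=0$. This completes the definition of \eqref{eq:u}.

Equivalently, $u_N(t,\varphi)$ is the sum of $\varphi_N(\gamma_{n_t})$ over nearest-neighbour paths $\gamma=(\gamma_0,\dots,\gamma_{n_t})$, each counted with the \emph{weight}
\[
N^{-1}\psi_N(\gamma_0)\,4^{-n_t}\prod_{0<l<n_t}w_{(l,\gamma_l)}.
\]
We use two derivatives,
\begin{equation}\label{eq:derivs}
D_s=w_s\frac{\partial}{\partial w_s},\qquad \partial_s=\frac{\partial}{\partial\eta_s}=\frac{\sigma}{w_s}D_s .
\end{equation}
Applied to a sum over paths, $D_s$ keeps exactly the paths that visit $s$. For $s=(n,x)$ with $n<n_t$, we have $\partial_su_N(t,\varphi)=\sigma F(s)G(s)$, where
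\begin{equation}\label{eq:FG}
F(s)=\frac1N\sum_y\psi_N(y)Z_{0,n}(y,x),\qquad G(s)=\sum_zZ_{n,n_t}(x,z)\varphi_N(z).
\end{equation}
The factor $F(s)$ depends on the disorder strictly before time $n$, and $G(s)$ on the disorder strictly after time $n$.

\subsection{The scaling limit and the remaining hypotheses}\label{sub:limit}

\begin{quote}
$\mathbf{(H_2)}$ The function $\psi$ is bounded, continuous, nonnegative and not identically zero. We are given times $0=t_0<t_1<\dots<t_J$. For each $1\le j\le J$, we are given a function $\varphi^j:\R^2\to\R^{k_j}$ which is bounded, compactly supported and continuous almost everywhere, and whose components are linearly independent in $L^1(\R^2)$.
\end{quote}

Indicator functions of balls are thus allowed. We set $k=k_1+\dots+k_J$ and
\[
X_N=(X_N^1,\dots,X_N^J)\in\R^k,\qquad X_N^j=u_N(t_j,\varphi^j).
\]
We call $X_N^j$ the $j$th \emph{block}. The vector $X_N$ depends only on the disorder in a deterministic set $\mathcal S_N$ of at most $CN^3$ sites. Sums and maxima over sites are taken over $\mathcal S_N$. Our last hypothesis is needed only for convergence in total variation.

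\begin{quote}
$\mathbf{(H_3)}$ The law of $\omega$ has a nonzero absolutely continuous component.
\end{quote}

Let $\mathscr Z^\vartheta_{s,t}(dy,dz)$ be the critical 2d Stochastic Heat Flow, normalised as in \cite{CSZ23}. Let $X$ be the vector with blocks
\[
X^j=\iint\psi(y)\,\varphi^j(z)\,\mathscr Z^\vartheta_{0,t_j}(dy,dz).
\]
Its law depends on $\vartheta$ but not on the law of $\omega$.

\begin{Thm}[Theorem 1.1 in \cite{CSZ23}]\label{thm:CSZ}
Under $\mathbf{(H_1)}$ and $\mathbf{(H_2)}$, $X_N$ converges in law to $X$.
\end{Thm}

The theorem is stated in \cite{CSZ23} for continuous functions with compact support. It extends to our functions by a first moment approximation. Indeed, $\E|u_N(t,\varphi)|\le\|\psi\|_\infty\|\varphi\|_{L^1}$, and the mean contribution of starting points outside the ball of radius $M\sqrt N$ tends to zero as $M\to\infty$, uniformly in $N$. The same bounds hold for the limit.

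\begin{Thm}[Theorem 6.1 in \cite{CSZ23}]\label{thm:moments}
Assume $\mathbf{(H_1)}$, and fix $h\ge1$, $p>1$ and $T,K>0$. For all large $N$, all $n\le TN$, and all $g\ge0$ supported on the even points of the ball of radius $K\sqrt N$,
\[
\Big\|\sum_{y,z}g(y)Z_{0,n}(y,z)\Big\|_h\le C\,N^{1-1/p}\,\|g\|_{\ell^p}.
\]
\end{Thm}

This is the cited estimate on centred moments, with weight $e^{-|x|}$ and terminal function $1$, combined with H\"older's inequality for the mean. A time horizon proportional to $N$ only shifts $\vartheta$. Shorter horizons are covered because the sum is a martingale in $n$. By time reversal, the roles of $y$ and $z$ can be exchanged.

We record the consequences that we need. Expanding the products of the $w_s=1+\sigma\eta_s$ gives
\begin{equation}\label{eq:chaos}
X_N=\sum_{I\subset\mathcal S_N}\widehat X(I)\prod_{s\in I}\eta_s,
\end{equation}
where $\sigma^{-|I|}\widehat X(I)$ is deterministic and depends neither on $\beta$ nor on the law of $\omega$.

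\begin{Lemma}\label{lem:mom}
Assume $\mathbf{(H_1)}$. Let $t>0$, let $\psi$ and $\varphi$ be bounded, and let $\varphi$ have compact support. For $h\ge1$, $\eps>0$ and large $N$:
\begin{enumerate}[(a)]
\item $\|u_N(t,\varphi)\|_h\le C$;
\item $\E|NF(s)|^h\le N^\eps$ and $\E|G(s)|^h\le N^\eps$ for all $s$, and $\sum_x\E|G(n,x)|^h\le N^{1+\eps}$ for all $n$;
\item $\sum_I|I|^2|\widehat X(I)|^2\le C(\log N)^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), apply Theorem \ref{thm:moments} with reversed time and $g=|\varphi_N|$. For the first two bounds in (b), let $g$ be the indicator of a point and take $p$ close to $1$. Next, Hoeffding's inequality gives $\E|G(n,x)|\le Ce^{-c|x|^2/N}$. The third bound follows by summing
\[
\E|G|^h\le(\E|G|)^{1/2}\,(\E|G|^{2h-1})^{1/2}.
\]
Finally, replacing $\sigma^2$ by $\sigma^2(1+1/\log N)$ preserves $\mathbf{(H_1)}$, with $\vartheta+1$ in place of $\vartheta$. Hence (a) gives $\sum_I(1+1/\log N)^{|I|}|\widehat X(I)|^2\le C$, and (c) follows.
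\end{proof}

\subsection{Roadmap}

\paragraph{Strategy for Gaussian disorder.}
We bound the characteristic function of $X_N$ uniformly in $N$ by integration by parts. There are two ingredients.
\begin{enumerate}
\item The Ornstein--Uhlenbeck semigroup, run for a time of order $1/\log N$, maps a critical partition function to another one with a smaller $\vartheta$. Theorem \ref{thm:moments} then bounds all the rescaled Sobolev norms.
\item Shortly before time $t_j$, the derivative of any linear combination of the components of $X_N^j$ dominates, up to a small error, the derivative of a \emph{positive} partition function. The norm of the latter is log-convex in the disorder. Ehrhard's inequality turns a second moment lower bound on this norm into negative moments of all orders.
\end{enumerate}

\paragraph{Strategy for general disorder.}
We add to $X_N$ an independent Gaussian noise of size $N^{-\alpha}$, and remove it in stages.
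\begin{enumerate}
\item For $\alpha=1/4$, Lindeberg's replacement method reduces the problem to Gaussian disorder.
\item On a random set of sites of density $\rho$, the vector $X_N$ is linear up to an error of order $\rho$, while its linear part has size $\sqrt\rho$. This allows us almost to double $\alpha$, as long as $\alpha<1$.
\item On a single time slice, $X_N$ is exactly linear. Under $\mathbf{(H_3)}$, this removes the remaining noise.
\end{enumerate}

\section{Tools in Gaussian analysis}\label{sec:tools}

In this section the disorder is standard Gaussian, and all functionals depend on finitely many sites. Let $\nabla$ be the gradient in $(\omega_s)$, so that $\nabla_s=\beta D_s$. Let $L=\Delta-\omega\cdot\nabla$ be the Ornstein--Uhlenbeck operator and $(P_t)_{t\ge0}$ its semigroup. We set
\[
\tau=\frac1{\log N},\qquad\tn=\sqrt\tau\,\nabla,\qquad\tL=\tau L .
\]
Note that $\tn_s=\sqrt\tau\beta D_s$, and that $\sqrt\tau\beta$ is of order $1/\log N$.

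\subsection{Sobolev bounds on the scale $1/\log N$}

Let $Y$ be a finite linear combination, with deterministic coefficients, of products of $w_s$ over distinct sites. We denote by $Y'$ the same expression with $\beta$ replaced by $\beta'=e^{2\tau}\beta$. Since $e^{\beta'^2}-1=\sigma^2(1+4\tau+o(\tau))$, the sequence $\beta'$ satisfies $\mathbf{(H_1)}$ with $\vartheta+4$. Splitting the disorder in order to change $\vartheta$ is also the idea behind \cite{CT25}.

\begin{Prop}\label{prop:sobolev}
For $l\ge0$ and $p\ge2$, there is a constant $C_{l,p}$, independent of $Y$ and $N$, such that
\[
\|\tn^lY\|_p+\|\tn^l\tL Y\|_p\le C_{l,p}\,\|Y'\|_p .
\]
\end{Prop}

\begin{proof}
Mehler's formula reads $P_tf(\omega)=\E'[f(e^{-t}\omega+\sqrt{1-e^{-2t}}\,\omega')]$, where $\omega'$ is an independent copy of the disorder. Applied to exponentials, it gives $Y=P_{2\tau}Y'$.

A smooth function $g$ of a standard Gaussian vector satisfies $|\E[\nabla^lg]|^2\le l!\,\E[g^2]$, by projection on the $l$th Wiener chaos. We apply this to the integrand of Mehler's formula, as a function of $\omega'$, and obtain
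\[
(e^{2\tau}-1)^l\,|\nabla^lP_\tau f|^2\le l!\,P_\tau(f^2).
\]
Therefore $\|\tn^lP_\tau f\|_p\le\sqrt{l!}\,\|f\|_p$ for $p\ge2$.

It remains to take $f=P_\tau Y'$ and $f=\tau LP_\tau Y'$. The first has norm at most $\|Y'\|_p$. The second has norm at most $C_p\|Y'\|_p$. Indeed, a symmetric Markov semigroup extends to an analytic semigroup of contractions of $L^p$ in a sector depending only on $p$ \cite[Chapter III, Theorem 1]{Stein}, and Cauchy's formula applies.
\end{proof}

\subsection{Integration by parts}

Let $\Gamma_N$ be the Gram matrix of the vectors $\tn X_{N,i}$, where $X_{N,1},\dots,X_{N,k}$ are the coordinates of $X_N$. This is the rescaled Malliavin matrix. The next statement is Malliavin's classical argument (see \cite[Section 2.1]{Nualart}), written so that $\tau$ does not appear in the constants.

\begin{Prop}\label{prop:ibp}
Suppose that $\|(\det\Gamma_N)^{-1}\|_p$ is bounded in $N$ for every $p$. Then, for every polynomial $H$ on $\R^k$ and every $l\ge0$,
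\[
\sup_N\sup_{\xi\in\R^k}(1+|\xi|)^l\,\big|\E[H(X_N)e^{i\langle\xi,X_N\rangle}]\big|<\infty .
\]
\end{Prop}

\begin{proof}
Let $\mathcal B$ be the class of sequences $U=(U_N)$ of Malliavin smooth functionals such that $\|\tn^lU_N\|_p$ is bounded in $N$ for all $l$ and $p$. By the Leibniz rule and H\"older's inequality, $\mathcal B$ is an algebra which is stable under $(U,U')\mapsto\langle\tn U,\tn U'\rangle$. By Proposition \ref{prop:sobolev} and Lemma \ref{lem:mom}(a), it contains $X_{N,i}$ and $\tL X_{N,i}$. Hence it contains the entries of $\Gamma_N$. By the chain rule and our assumption, it also contains $(\det\Gamma_N)^{-1}$, and thus the entries of $\Gamma_N^{-1}$.

For a smooth function $f$ which is bounded together with its derivatives,
\[
\frac{\partial f}{\partial x_i}(X_N)=\sum_{i'}(\Gamma_N^{-1})_{ii'}\,\langle\tn f(X_N),\tn X_{N,i'}\rangle .
\]
We also have $\E\langle\tn U,\tn U'\rangle=-\E[U\tL U']$. It follows that $\E[\frac{\partial f}{\partial x_i}(X_N)\,U]=\E[f(X_N)\,\mathcal A_iU]$ for $U\in\mathcal B$, where
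\[
\mathcal A_iU=-\sum_{i'}\Big(\big\langle\tn\big(U(\Gamma_N^{-1})_{ii'}\big),\tn X_{N,i'}\big\rangle+U(\Gamma_N^{-1})_{ii'}\,\tL X_{N,i'}\Big).
\]
The operator $\mathcal A_i$ maps $\mathcal B$ into itself. We conclude by iterating the identity, starting from $U=H(X_N)$ and with $f(x)=e^{i\langle\xi,x\rangle}$.
\end{proof}

\subsection{Small values of convex functions}

Let $\Phi$ be the standard normal distribution function. The following use of Ehrhard's inequality is due to Paouris and Valettas \cite{PV18}. We need a version in which the initial probabilities are small.

\begin{Lemma}\label{lem:ehrhard}
Let $f$ be a convex function of a standard Gaussian vector, and let $\Lambda\ge1$. Suppose that $\P(f>-\Lambda)\ge e^{-\Lambda}$ and $\P(f>\Lambda)\le\frac12e^{-\Lambda}$. Then, with an absolute constant $c>0$,
\[
\P(f\le-u)\le\Phi\big(\sqrt{2\Lambda}-c\,(u-\Lambda)\Lambda^{-3/2}\big),\qquad u\ge\Lambda .
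\]
\end{Lemma}

\begin{proof}
The sublevel sets of $f$ are convex. By Ehrhard's inequality \cite{Ehrhard}, the function $\Psi(u)=\Phi^{-1}(\P(f\le u))$ is concave. Define $z$ and $\kappa$ by $\Phi(z)=1-e^{-\Lambda}$ and $\Phi(z+\kappa)=1-\frac12e^{-\Lambda}$. Then $\Psi(-\Lambda)\le z$ and $\Psi(\Lambda)\ge z+\kappa$, so concavity gives
\[
\Psi(-u)\le z-\kappa\,\frac{u-\Lambda}{2\Lambda}.
\]
We have $0\le z\le\sqrt{2\Lambda}$. Moreover, $\frac12e^{-\Lambda}\le\kappa\,\Phi'(z)\le C\kappa(1+z)e^{-\Lambda}$ by the usual bound on Mills' ratio. Hence $\kappa\ge c/\sqrt\Lambda$.
\end{proof}

\section{Non-degeneracy of the Malliavin matrix}\label{sec:nondeg}

We assume $\mathbf{(H_1)}$ and $\mathbf{(H_2)}$. The disorder is arbitrary until Proposition \ref{prop:nondeg}.

Fix a block $j$, and write $t=t_j$ and $\varphi=\varphi^j$. The values of $\varphi$ at its continuity points span $\R^{k_j}$, since otherwise a nontrivial combination of its components would vanish almost everywhere. Choose continuity points $x_1,\dots,x_{k_j}$ whose values form a basis. There are then $c_0,r>0$ with the following property: for each unit vector $v\in\R^{k_j}$, there are an index $i$ and a sign such that
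\begin{equation}\label{eq:sign}
\pm\langle v,\varphi\rangle\ge c_0\qquad\text{on }B(x_i,5r).
\end{equation}
We take the same $r$ for all blocks. Let $K$ be such that $B(0,K-1)$ contains the support of $\varphi$ and these balls, and set
\[
Y_i=u_N(t,\one_{B(x_i,r)}).
\]

Let $1\le m\le\eps_0N$, where $\eps_0<\min\{e^{-1},\frac12\min_l(t_l-t_{l-1})\}$ is a small constant. Let $W_m$ be the set of sites $(n,x)$ with $n_t-m\le n<n_t$, and let $|\cdot|_m$ be the norm of $\ell^2(W_m)$. We call a path \emph{wandering} if $|\gamma_{n_t}|\le K\sqrt N$ and $|\gamma_n-\gamma_{n_t}|\ge r\sqrt N$ for some $n\in[n_t-m,n_t)$. Let $V_m$ be the total weight of the wandering paths. The quantity to be bounded from below is
\[
\mu_j(m)=\inf_{|v|=1}\big|D\langle v,X_N^j\rangle\big|_m .
\]

\begin{Lemma}\label{lem:local}
For large $N$ and $1\le m\le\eps_0N$:
\begin{enumerate}[(a)]
\item $\mu_j(m)\ge c\min_i|DY_i|_m-C|DV_m|_m$;
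\item $|DY_i|_m\ge c\sqrt{m/N}\,(Y_i-V_m)$ and $|DV_m|_m\le\sqrt m\,V_m$;
\item $\E[V_m]\le Ce^{-cN/m}$, and $V_m=0$ if $m<r\sqrt N$;
\item $\det\big(\sum_sD_sX_N\,(D_sX_N)^T\big)\ge\prod_{j=1}^J\mu_j(m)^{2k_j}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Fix $v$, and choose $i$ and the sign as in \eqref{eq:sign}. Let $s=(n,x)\in W_m$.

Suppose first that $|x-\sqrt Nx_i|\le3r\sqrt N$. A path through $s$ which is not wandering ends either outside $B(0,K\sqrt N)$, where both terminal functions vanish, or within distance $4r\sqrt N$ of $\sqrt Nx_i$. Hence every path through $s$ with nonzero weight satisfies
\[
\pm\langle v,\varphi_N(\gamma_{n_t})\rangle\ge c_0\,(\one_{B(x_i,r)})_N(\gamma_{n_t})-C\,\one_{\{\gamma\text{ is wandering}\}}.
\]
Suppose now that $|x-\sqrt Nx_i|>3r\sqrt N$. Then every path through $s$ that contributes to $Y_i$ is wandering, so that
\begin{equation}\label{eq:far}
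D_sY_i\le D_sV_m .
\end{equation}
In both cases, $0\le c_0D_sY_i\le|D_s\langle v,X_N^j\rangle|+CD_sV_m$. It remains to take norms.

(b) A path visits each time slice exactly once. Thus $\sum_xD_{(n,x)}Y_i=Y_i$ and $\sum_xD_{(n,x)}V_m=V_m$. The second identity gives the bound on $|DV_m|_m$. By \eqref{eq:far}, in each slice of $W_m$, the at most $CN$ points with $|x-\sqrt Nx_i|\le3r\sqrt N$ contribute at least $Y_i-V_m$ to the first sum. The Cauchy--Schwarz inequality gives the bound on $|DY_i|_m$.

(c) There are at most $CN$ endpoints. Reversing time, $\E[V_m]$ is at most $C$ times the probability that the walk moves by $r\sqrt N$ within $m$ steps. This probability is at most $Ce^{-cN/m}$ by the maximal Azuma--Hoeffding inequality, and it is zero if $m<r\sqrt N$.

(d) Project the gradients of the $j$th block on the orthogonal complement of the gradients of the earlier blocks. The full Gram determinant is the product over $j$ of the Gram determinants of these projections. The earlier blocks do not depend on the sites in the window $W_m$ of block $j$, so this complement contains $\ell^2(W_m)$. The $j$th Gram matrix therefore has all its eigenvalues at least $\mu_j(m)^2$.
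\end{proof}

Part (b) loses a factor $\log N$. This is harmless in Section \ref{sec:general}, but Proposition \ref{prop:ibp} requires the correct order. The next lemma provides it in the mean, and is proved in Appendix \ref{app}.

\begin{Lemma}\label{lem:second}
If $\eps_0$ is small enough, then for large $N$ and $r\sqrt N/4\le m\le\eps_0N$,
\[
\E\big[|DY_i|_m^2\big]\ge(m/N)^C(\log N)^2 .
\]
\end{Lemma}

We can now bound the Malliavin matrix. For the partition function itself, negative moments were obtained from Gaussian convexity in \cite{LX26}. Here convexity is applied to the norm of its gradient.

\begin{Prop}\label{prop:nondeg}
For Gaussian disorder, there is $N_0$ such that, for every $p\ge1$,
\[
\sup_{N\ge N_0}\E\big[(\det\Gamma_N)^{-p}\big]<\infty .
\]
\end{Prop}

\begin{proof}
Let $m$ be as in Lemma \ref{lem:second}, and put $U=|DY_i|_m/\log N$. Then $\E[U^2]\ge(m/N)^C$. Proposition \ref{prop:sobolev} and Lemma \ref{lem:mom}(a) give $\E[U^4]\le C$. By the Paley--Zygmund and Markov inequalities, there is a constant $C_1$ such that $\Lambda=C_1\log(N/m)$ satisfies
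\[
\P(\log U>-\Lambda)\ge e^{-\Lambda},\qquad\P(\log U>\Lambda)\le\tfrac12e^{-\Lambda}.
\]
Since $Y_i$ is a sum over paths with nonnegative coefficients, $U^2$ is a positive combination of exponentials of linear forms in $(\omega_s)$. Hence $\log U$ is convex, and Lemma \ref{lem:ehrhard} applies to it.

Given a large $u$, choose
\[
m=\max\big\{\lfloor N/u^2\rfloor,\ \lfloor r\sqrt N/2\rfloor\big\}.
\]
This choice is admissible for all $u\ge u_0$ and $N\ge N_0$, with $u_0$ independent of $N$. It also satisfies $N/m\le2u^2$, so that $\Lambda\le C\log u$. Increasing $u_0$ if necessary, we get
\begin{equation}\label{eq:Usmall}
\P(U\le e^{-u})\le\exp\big(-cu^2/(\log u)^3\big).
\end{equation}

We turn to the error term in Lemma \ref{lem:local}(a). By Lemma \ref{lem:local}(c), either $V_m=0$ or $m\le N/u^2$. In the second case, Proposition \ref{prop:sobolev} and H\"older's inequality give
\begin{equation}\label{eq:Vsmall}
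\frac{\big\||DV_m|_m\big\|_2}{\log N}\le C\|V_m'\|_2\le C\|V_m'\|_1^{1/3}\,\|V_m'\|_4^{2/3}\le Ce^{-cu^2}.
\end{equation}
Here we used Lemma \ref{lem:local}(c) at $\beta'$ for the first moment. For the fourth moment we used $V_m'\le u_N(t,\one_{B(0,K+1)})'$ and Lemma \ref{lem:mom}(a).

Combine \eqref{eq:Usmall}, \eqref{eq:Vsmall} and Lemma \ref{lem:local}(a), and take a union bound over $i$ and $j$. Outside an event of probability at most $C\exp(-cu^2/(\log u)^3)$, we have $\mu_j(m)\ge ce^{-u}\log N$ for all $j$. Lemma \ref{lem:local}(d) then gives $\det\Gamma_N\ge ce^{-2ku}$. This holds for all $u\ge u_0$ and $N\ge N_0$, and the claim follows.
\end{proof}

\section{Convergence of the densities for Gaussian disorder}\label{sec:gauss}

\begin{Thm}\label{thm:gauss}
Under $\mathbf{(H_2)}$, the vector $X$ has a density $p$ in the Schwartz space $\mathscr S(\R^k)$. If moreover $\mathbf{(H_1)}$ holds and $\omega$ is Gaussian, then $X_N$ has a density $p_N\in\mathscr S(\R^k)$ for large $N$, and $p_N\to p$ in $\mathscr S(\R^k)$. That is, for every $l\ge0$ and every multi-index $\nu$,
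\[
\sup_{x\in\R^k}(1+|x|)^l\,\big|\partial^\nu p_N(x)-\partial^\nu p(x)\big|\longrightarrow0 .
\]
\end{Thm}

\begin{proof}
Since the law of $X$ does not depend on that of $\omega$, we may take Gaussian disorder throughout. By Propositions \ref{prop:nondeg} and \ref{prop:ibp}, the characteristic functions of $X_N$, $N\ge N_0$, form a bounded subset of $\mathscr S(\R^k)$. Bounded subsets of this space are relatively compact. By Theorem \ref{thm:CSZ}, the only possible limit point is the characteristic function of $X$. We conclude by Fourier inversion.
\end{proof}

\section{The case of general disorder}\label{sec:general}

\begin{Thm}\label{thm:general}
Assume $\mathbf{(H_1)}$ and $\mathbf{(H_2)}$.
\begin{enumerate}[(a)]
\item For every $\alpha\in(0,1)$,
\[
\sum_{z\in\Z^k}\big|\P(X_N\in Q_z)-\P(X\in Q_z)\big|\longrightarrow0,\qquad Q_z=N^{-\alpha}\big(z+[0,1)^k\big).
\]
\item If $\mathbf{(H_3)}$ also holds, then $\dtv(X_N,X)\to0$.
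\end{enumerate}
\end{Thm}

\begin{Rmk}
Hypothesis $\mathbf{(H_3)}$ cannot be dropped from (b). If $\omega$ is purely atomic, then $X_N$ takes countably many values, so $\dtv(X_N,X)=1$ for every $N$. We do not decide the case of singular continuous disorder. We also do not treat initial conditions that change sign, or several initial conditions jointly.
\end{Rmk}

The proof occupies the rest of this section. We write $U_N\approx U_N'$ if $\dtv(U_N,U_N')\to0$. The symbols $\cN$ and $\cN'$ denote standard Gaussian vectors, independent of each other and of everything else. We use two elementary facts. First,
\begin{equation}\label{eq:absorb}
\dtv(U+\delta\cN,\,U'+\delta\cN)\le\E\big[\min(1,|U-U'|/\delta)\big].
\end{equation}
Second, if $\zeta_N\to0$ in probability and $\zeta_N$ is independent of $U_N$, then
\begin{equation}\label{eq:addnoise}
U_N\approx X\quad\Longrightarrow\quad U_N+\zeta_N\approx X .
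\end{equation}
The latter holds because convolution does not increase $\dtv$ and $X$ has a density. Our intermediate goal is to prove, for every $\alpha\in(0,1)$, the property
\[
\mathrm P(\alpha):\qquad X_N+N^{-\alpha}\cN\approx X .
\]
By \eqref{eq:addnoise}, $\mathrm P(\alpha)$ implies the same property for all smaller positive exponents.

\subsection{Comparison with Gaussian disorder}

We use Lindeberg's method, as is usual for multilinear polynomials \cite{MOO10,CSZ23}.

\begin{Prop}\label{prop:lindeberg}
Property $\mathrm P(1/4)$ holds.
\end{Prop}

\begin{proof}
Let $X_N^{\mathrm g}$ be built from an independent Gaussian disorder, whose inverse temperature is chosen to give the same $\sigma$. Let $\eta_s^{\mathrm g}$ be the corresponding normalised weights. Put $\delta=N^{-1/4}$. For a Borel set $B$, the function $f(x)=\P(x+\delta\cN\in B)$ has third derivatives bounded by $C\delta^{-3}$, uniformly in $B$.

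Replace $\eta_s$ by $\eta_s^{\mathrm g}$ one site at a time, in increasing order of time. When we treat $s$, each coordinate is an affine function of the variable at $s$, with slope either zero or $\sigma F(s)G(s)$. Here $F(s)$ involves only the Gaussian disorder and $G(s)$ only the original one, so Lemma \ref{lem:mom}(b) applies to both factors. The variables $\eta_s$ and $\eta_s^{\mathrm g}$ have the same first two moments and bounded third absolute moments. By Taylor's formula,
\[
\big|\E f(X_N)-\E f(X_N^{\mathrm g})\big|\le C\delta^{-3}\cdot N\cdot N^{-3+\eps}\cdot N^{1+\eps}=CN^{-1/4+2\eps}.
\]
Hence $X_N+\delta\cN\approx X_N^{\mathrm g}+\delta\cN$. Theorem \ref{thm:gauss} and \eqref{eq:addnoise} finish the proof.
\end{proof}

\subsection{Gram matrices and linear forms}

For nonnegative random variables, write $U_N\prec U_N'$ if $\P(U_N>N^\eps U_N')\to0$ for every $\eps>0$. For a family of vectors $(a_s)$ and a set of sites $A$, write $\mathsf G_A(a)=\sum_{s\in A}a_sa_s^T$. Let $\lambda_{\min}$ denote the least eigenvalue.

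\begin{Lemma}\label{lem:gram}
Let $T_j$ be the set of sites with time coordinate $n_{t_j}-1$. Then:
\begin{enumerate}[(a)]
\item $\max_s|\partial_sX_N|\prec N^{-1}$, $\ \sum_s|\partial_sX_N|^2\prec1$ and $\ \sum_{s\in T_j}|\partial_sX_N|^2\prec N^{-1}$;
\item $1\prec\lambda_{\min}\big(\mathsf G_{\mathcal S_N}(\partial X_N)\big)$ and $\ N^{-1}\prec\lambda_{\min}\big(\mathsf G_{T_j}(\partial X_N^j)\big)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) follows from Lemma \ref{lem:mom}(b) and Markov's inequality. For the maximum, we take a high moment and a union bound over the $CN^3$ sites. The same argument gives $\max_sw_s\prec1$. By \eqref{eq:derivs}, it therefore suffices to prove (b) with $D$ in place of $\partial$. Note also that $\sum_s|D_sX_N|^2\prec1$.

By Theorems \ref{thm:CSZ} and \ref{thm:gauss}, each $Y_i$ converges in law to a nonnegative variable with a density. Hence $1\prec Y_i$. Take $m=1$ or $m=\lfloor N^{1-\eps}\rfloor$. By Lemma \ref{lem:local}(c), $V_m\le N^{-2}$ with probability tending to one. Parts (a) and (b) of that lemma then give
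\[
m/N\prec\mu_j(m)^2 .
\]
For $m=1$, this is the second claim of (b). For $m=\lfloor N^{1-\eps}\rfloor$, Lemma \ref{lem:local}(d) gives $N^{-k\eps}\prec\det\mathsf G_{\mathcal S_N}(DX_N)$. Since $\eps$ is arbitrary and the trace of this matrix is $\prec1$, the first claim follows.
\end{proof}

Gram matrices are stable under sampling. Let $(a_s)_{s\in T}$ be fixed vectors, and let $A$ contain each element of $T$ independently with probability $\rho$. Computing the variance, we find
\begin{equation}\label{eq:sample}
\E\big|\mathsf G_A(a)-\rho\,\mathsf G_T(a)\big|^2\le\rho\,\max_{s\in T}|a_s|^2\sum_{s\in T}|a_s|^2 .
\end{equation}

The next lemma says that a non-degenerate linear form in the disorder is insensitive to perturbations much smaller than its standard deviation.

\begin{Lemma}\label{lem:linear}
Let $d\ge1$, $0<b<2$ and $\alpha>b/2$. Assume one of the following:
\begin{enumerate}[(i)]
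\item $\delta=N^{-\alpha'}$ with $b/2<\alpha'<1$;
\item $\delta=0$ and $\mathbf{(H_3)}$ holds.
\end{enumerate}
Then there is $\eps>0$ with the following property. Let $A\subset\mathcal S_N$, and let $(a_s)_{s\in A}$ be deterministic vectors of $\R^d$ with $|a_s|\le N^{-1+\eps}$, such that all eigenvalues of $\mathsf G_A(a)$ lie in $[N^{-b-\eps},N^{-b+\eps}]$. Put $\Sigma=\sum_{s\in A}a_s\eta_s+\delta\cN$. Then, uniformly over such families,
\[
\dtv(\Sigma,\ \Sigma+N^{-\alpha}\cN')\longrightarrow0 .
\]
\end{Lemma}

\begin{proof}
We begin with a reduction in case (ii). The law of $\omega$ dominates a nonzero measure with bounded density and bounded support. The map $\omega_s\mapsto\eta_s$ converges to the identity in $C^1$ on compact sets. Hence the law of $\eta_s$ is a mixture $\pi_0\nu_N+(1-\pi_0)\nu_N'$, where $\pi_0>0$ is fixed and $\nu_N$ has a density bounded by $C$ and supported in $[-C,C]$.

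Condition on the set $A'\subset A$ of sites at which $\nu_N$ is used, and on the variables at the other sites. By \eqref{eq:sample},
\[
\E|\mathsf G_{A'}(a)-\pi_0\mathsf G_A(a)|^2\le CN^{-2-b+3\eps},
\]
which is $o(N^{-2b-2\eps})$ when $5\eps<2-b$. So, with probability tending to one, the eigenvalue bounds hold for $A'$ up to a constant factor. We may therefore assume in case (ii) that all the variables have law $\nu_N$. Its Fourier transform satisfies
\begin{equation}\label{eq:cramer}
|\widehat\nu_N(\zeta)|\le e^{-c\min(\zeta^2,1)},\qquad\zeta\in\R .
\end{equation}
Indeed, for any phase $\theta$, the points $x\in[-C,C]$ such that $\zeta x-\theta$ is within $c\min(|\zeta|,1)$ of $2\pi\Z$ have $\nu_N$-measure at most $1/2$, provided $c$ is small.

In case (i), $|\E[e^{i\zeta\eta_s}]|\le e^{-\zeta^2/4}$ for $|\zeta|\le\zeta_0$, with $\zeta_0\le1$ independent of $N$, since the third moments are bounded. Let $\chi$ be the characteristic function of $\Sigma$, and put $\Xi=\zeta_0N^{1-\eps}$. In both cases we obtain
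\begin{equation}\label{eq:low}
|\chi(\xi)|\le\exp\big(-cN^{-b-\eps}|\xi|^2\big)\qquad\text{for }|\xi|\le\Xi .
\end{equation}

We claim that
\begin{equation}\label{eq:high}
\int_{|\xi|>\Xi}|\chi(\xi)|^2\,d\xi\le e^{-N^c}.
\end{equation}
In case (i), this follows from the factor $e^{-\delta^2|\xi|^2/2}$ as soon as $\eps<1-\alpha'$. In case (ii), the Cauchy--Binet formula and the bound $|A|\le CN^3$ show that some $d$ of the vectors $a_s$ have a determinant of modulus at least $N^{-C}$. By Plancherel's theorem, the product of the corresponding $d$ factors of $\chi$ has $L^2$ norm at most $CN^{C}$. By \eqref{eq:cramer}, for $|\xi|\ge\Xi$ the product of the other factors is at most
\[
C\exp\Big(-c\sum_{s}\min\big(\langle\xi,a_s\rangle^2,1\big)\Big)\le C\exp\big(-cN^{2-b-3\eps}\big).
\]
The last inequality holds on the sphere $|\xi|=\Xi$, and the sum is nondecreasing along rays. This proves \eqref{eq:high}.

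By \eqref{eq:low} and \eqref{eq:high}, $\Sigma$ has a density $f\in L^2(\R^d)$, and
\[
\|f(\cdot+h)-f\|_{L^2}\le C|h|\,N^{(b+\eps)(d+2)/4}+Ce^{-N^c}.
\]
The total variance of $\Sigma$ is at most $CN^{-b+\eps}$. Hence $f$ has mass $O(N^{-\eps})$ outside the ball of radius $N^{-b/2+\eps}$ around its mean. We apply the Cauchy--Schwarz inequality on the ball of twice this radius. For $|h|\le N^{-\alpha+\eps}$, this gives
\[
\|f(\cdot+h)-f\|_{L^1}\le CN^{b/2-\alpha+(d+2)\eps}+CN^{-\eps},
\]
which tends to zero if $\eps$ is small. It remains to average over $h=N^{-\alpha}\cN'$.
\end{proof}

\subsection{Improving the resolution}

The next step approximates $X_N$ by a conditionally linear form, with an error much smaller than the fluctuations of that form. This principle was used for stochastic equations in \cite{FP10,DR14}. There the approximation takes place on a short time interval, whereas we use a sparse random set of sites.

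\begin{Prop}\label{prop:ladder}
If $0<\alpha<\alpha'<\min(1,2\alpha)$, then $\mathrm P(\alpha)$ implies $\mathrm P(\alpha')$. Consequently, $\mathrm P(\alpha)$ holds for every $\alpha\in(0,1)$.
\end{Prop}

\begin{proof}
Choose $b\in(\alpha',2\alpha)$, and put $\rho=N^{-b}$ and $\delta=N^{-\alpha'}$. Let $A$ contain each site with probability $\rho$, independently of the other sites and of the disorder. Let $\mathcal G$ be the $\sigma$-field generated by $A$ and $(\eta_s)_{s\notin A}$. Sorting the terms of \eqref{eq:chaos} according to whether $|I\cap A|$ is $0$, $1$ or at least $2$, we write
\[
X_N=X^\circ+\sum_{s\in A}a_s\eta_s+\mathcal R,\qquad X^\circ=\E[X_N\,|\,\mathcal G],\quad a_s=\E[\partial_sX_N\,|\,\mathcal G].
\]
The expected number of ordered pairs of distinct sites in $I\cap A$ is at most $\rho^2|I|^2$. By orthogonality and Lemma \ref{lem:mom}(c),
\begin{equation}\label{eq:remainder}
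\E|\mathcal R|^2+\E\sum_{s\in A}|\partial_sX_N-a_s|^2\le2\rho^2\sum_I|I|^2|\widehat X(I)|^2\le C\rho^2(\log N)^2 .
\end{equation}

We now check the assumptions of Lemma \ref{lem:linear} for the $\mathcal G$-measurable family $(a_s)_{s\in A}$. By Jensen's inequality, the moment bounds used in Lemma \ref{lem:gram}(a) also give $\max_s|a_s|\prec N^{-1}$. Next, apply \eqref{eq:sample} conditionally on the disorder, and use Lemma \ref{lem:gram}(a):
\[
\big|\mathsf G_A(\partial X_N)-\rho\,\mathsf G_{\mathcal S_N}(\partial X_N)\big|\prec\frac{\sqrt\rho}{N}=\rho\,N^{b/2-1}.
\]
Since $b<2$, Lemma \ref{lem:gram} shows that each singular value $\varsigma$ of the matrix with rows $(\partial_sX_N)_{s\in A}$ satisfies $\sqrt\rho\prec\varsigma\prec\sqrt\rho$. By \eqref{eq:remainder}, replacing $\partial_sX_N$ by $a_s$ changes these singular values by an amount $\prec\rho$. Thus the assumptions of Lemma \ref{lem:linear}, in case (i) with $d=k$, hold with probability tending to one.

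Put $\Sigma=\sum_{s\in A}a_s\eta_s+\delta\cN$. Since $b>\alpha'$, \eqref{eq:absorb} and \eqref{eq:remainder} give $X_N+\delta\cN\approx X^\circ+\Sigma$. Applying Lemma \ref{lem:linear} conditionally on $\mathcal G$, we obtain
\[
X_N+\delta\cN\ \approx\ X^\circ+\Sigma\ \approx\ X^\circ+\Sigma+N^{-\alpha}\cN'\ \approx\ X_N+N^{-\alpha}\cN'+\delta\cN .
\]
The last vector is $\approx X$, by $\mathrm P(\alpha)$ and \eqref{eq:addnoise}. This proves $\mathrm P(\alpha')$.

Starting from Proposition \ref{prop:lindeberg}, we obtain in turn $\mathrm P(2/5)$, $\mathrm P(3/4)$, and $\mathrm P(\alpha)$ for all $\alpha<1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

\begin{proof}[Proof of (a)]
Choose $\alpha'\in(\alpha,1)$ and put $X_N^*=X_N+N^{-\alpha'}\cN$. By Proposition \ref{prop:ladder}, $X_N^*\approx X$. The vectors $X_N$ and $X_N^*$ lie in the same cube unless $|\cN|>\log N$, or $X_N^*$ is within distance $N^{-\alpha'}\log N$ of the boundary of a cube. The probability of the second event differs by $o(1)$ from the same probability for $X$. The latter tends to zero, because $X$ has a Schwartz density and $N^{\alpha-\alpha'}\log N\to0$. The claim follows.
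\end{proof}

\begin{proof}[Proof of (b)]
Fix exponents $\frac12=\alpha_{J+1}<\alpha_J<\dots<\alpha_1<1$. For $1\le j\le J+1$, let $\mathcal M_j$ be a centred Gaussian vector of $\R^k$, independent of the disorder, with independent blocks. Its $l$th block is zero if $l<j$, and has covariance $N^{-2\alpha_l}\mathrm{Id}$ if $l\ge j$. Thus $\mathcal M_{J+1}=0$. By $\mathrm P(\alpha_1)$ and \eqref{eq:addnoise}, we have $X_N+\mathcal M_1\approx X$. It therefore suffices to prove that
\begin{equation}\label{eq:peel}
X_N+\mathcal M_{j+1}\approx X_N+\mathcal M_j,\qquad1\le j\le J .
\end{equation}

Choose $b\in(2\alpha_{j+1},2\alpha_j)$, so that $1<b<2$. Let $A$ contain each site of the slice $T_j$ independently with probability $N^{1-b}$. As before, let $\mathcal G$ be generated by $A$ and $(\eta_s)_{s\notin A}$. No path visits $T_j$ twice, so that, with no remainder,
\[
X_N=X^\circ+\sum_{s\in A}a_s\eta_s,
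\]
where $X^\circ$ and $a_s=\partial_sX_N$ are $\mathcal G$-measurable. The blocks $l<j$ of $a_s$ vanish.

By Lemma \ref{lem:gram}(a), $|\sum_{s\in A}a_s\eta_s|\prec N^{-b/2}$. This is smaller than $N^{-\alpha_l}$ by a power of $N$, for every $l>j$. We apply \eqref{eq:absorb} to the blocks $l>j$. It shows that, on both sides of \eqref{eq:peel}, these blocks can be deleted from the sum at a cost $o(1)$ in total variation.

Given $\mathcal G$, only the $j$th block now depends on $(\eta_s)_{s\in A}$, through $\sum_{s\in A}a_s^j\eta_s$. By \eqref{eq:sample} and Lemma \ref{lem:gram}(a),
\[
\big|\mathsf G_A(a^j)-N^{1-b}\,\mathsf G_{T_j}(\partial X_N^j)\big|\prec N^{-1-b/2}.
\]
Since $b<2$, Lemma \ref{lem:gram} shows that the family $(a_s^j)_{s\in A}$ meets the assumptions of Lemma \ref{lem:linear} with probability tending to one. We apply that lemma in case (ii), conditionally on $\mathcal G$, with $d=k_j$ and $\alpha=\alpha_j>b/2$. It allows us to add the noise $N^{-\alpha_j}\cN'$ to the $j$th block at a cost $o(1)$. This is \eqref{eq:peel}, and the proof is complete.
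\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:second}}\label{app}

We use the renewal description of the second moment from \cite{CSZ19}. Only an elementary lower bound is needed.

Let $r\sqrt N/8\le\ell\le t_JN$, let $x\in\Z^2$, and let $g\ge0$ be a bounded function on $\Z^2$. Suppose that, for some $\kappa>0$,
\begin{equation}\label{eq:kappa}
\sum_zq_n(z-y)g(z)\ge\kappa
\end{equation}
whenever $\ell/2\le n\le\ell$, $|y-x|\le\sqrt\ell$ and $q_{\ell-n}(y-x)>0$. We claim that
\begin{equation}\label{eq:renewal}
\E\Big[\Big(\sum_zZ_{0,\ell}(x,z)g(z)\Big)^2\Big]\ge c\,\kappa^2\min(1,\ell/N)^C\,\log N .
\end{equation}

Expanding in the variables $\eta_s$, the left-hand side equals
\[
\sum_{l\ge0}\sigma^{2l}\sum_{0<n_1<\dots<n_l<\ell}\ \sum_{y_1,\dots,y_l}\ \prod_{i=1}^lq_{n_i-n_{i-1}}(y_i-y_{i-1})^2\ \Big(\sum_zq_{\ell-n_l}(z-y_l)g(z)\Big)^2,
\]
with $(n_0,y_0)=(0,x)$. Put $M=\lfloor\ell/2\rfloor$. Let $(\theta_i,\zeta_i)$ be independent pairs which take the value $(n,y)$ with probability $q_n(y)^2/R_M$, for $1\le n\le M$. The $\zeta_i$ are centred. Since $q_n(y)\le C/n$, both $\theta_i$ and $|\zeta_i|^2$ have mean at most $CM/\log M$.

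By Markov's inequality, there is $c_1>0$ such that, for $l\le c_1\log M$, the event
\[
\theta_1+\dots+\theta_l\le M,\qquad|\zeta_1+\dots+\zeta_l|\le\sqrt\ell
\]
has probability at least $1/2$. By \eqref{eq:kappa}, the $l$th term of the expansion is then at least $\frac12\kappa^2(\sigma^2R_M)^l$.

Since $M\ge c\sqrt N$, hypothesis $\mathbf{(H_1)}$ gives, for large $N$,
\[
\sigma^2R_M\ge\frac13\qquad\text{and}\qquad1-\sigma^2R_M\le C\,\frac{1+\log_+(N/M)}{\log N}.
\]
We have $a\ge e^{-2(1-a)_+}$ for $a\ge1/3$. Hence $(\sigma^2R_M)^l\ge c\min(1,M/N)^C$ for all $l\le c_1\log M$. Summing over these $l$ proves \eqref{eq:renewal}.

Now consider the sites $s=(n,x)$ such that
\[
m/2\le n_t-n\le m,\qquad|x-\sqrt Nx_i|\le r\sqrt N/4,
\]
and $x$ has the same parity as $n$. There are at least $cmN$ of them. For such a site, $D_sY_i=F(s)\,w_s\,G(s)$, with $F$ and $G$ as in \eqref{eq:FG} for the test function $\one_{B(x_i,r)}$. The three factors are independent, and $\E[w_s^2]\ge1$.

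For $G(s)$, apply \eqref{eq:renewal} with $\ell=n_t-n$ and $g=(\one_{B(x_i,r)})_N$. If $\eps_0$ is small, Chebyshev's inequality gives \eqref{eq:kappa} with $\kappa=1/2$.

For $NF(s)$, reverse time and apply \eqref{eq:renewal} with $\ell=n\ge n_t/2$ and $g=\psi_N$. The function $\psi$ is bounded below by a positive constant on some ball. The local central limit theorem for the walk therefore gives \eqref{eq:kappa} with a constant $\kappa>0$ independent of $N$ and $s$.

It follows that $\E[(D_sY_i)^2]\ge cN^{-2}(m/N)^C(\log N)^2$. Summing over the sites yields
\[
\E\big[|DY_i|_m^2\big]\ge c\,(m/N)^{C+1}(\log N)^2 .
\]
Since $m/N\le e^{-1}$, the constant $c$ can be absorbed by increasing the exponent. \qed

\end{document}
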